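# A direct majorant proof of Gong's theorem on integrable nilpotent vector fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gong proved by a KAM iteration that an analytic vector field $y\partial_x+\cdots$ in the plane with a non-singular formal first integral is analytically conjugate to $(y+r(x))\partial_x$. We give a one-page proof. The equations for the *inverse* of the normalizing map lead at once to a single majorant inequality, and convergence follows by induction. With one change of weights, the same argument proves the Stróżyna–Żołądek theorem that the Takens normal form converges without any integrability hypothesis.

## 1. Introduction

Let $\mathbb K=\mathbb R$ or $\mathbb C$. All power series have coefficients in $\mathbb K$. Consider

$$v=(y+f(x,y))\,\partial_x+g(x,y)\,\partial_y,\tag{1}$$

where $f,g$ are convergent series of order at least $2$. Takens [T] showed that $v$ is formally conjugate to a field

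$$w=(y+r(x))\,\partial_x+s(x)\,\partial_y,\qquad r,s=O(x^2).\tag{2}$$

A *non-singular formal integral* of $v$ is a formal series $H$ with $vH=0$ and $dH(0)\ne0$. Following Gong, we call a formal map

$$\Psi=(x+U,\;y+V)$$

*normalized* if $U,V$ have order at least $2$ and are divisible by $x$. Equivalently, $\Psi$ is tangent to the identity and fixes the $y$-axis pointwise. Such maps form a group.

**Theorem 1** (Gong [G, Theorem 1.1]). *Suppose that $v$ has a non-singular formal integral. Then a convergent normalized transformation $\Phi$ carries $v$ to $(y+r(x))\partial_x$, where $r=O(x^2)$ is convergent. Moreover, $\Phi$ is the only normalized formal transformation that carries $v$ to a field of the form (2).*

### Previous proofs

I know of three routes to Theorem 1.

1. Gong [G] solves approximate conjugacy equations, shows that each step nearly doubles the order of the error, and estimates the steps on shrinking polydiscs. A KAM argument concludes the proof.
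2. Stróżyna and Żołądek [SZ] proved that every field (1) is analytically conjugate to a field (2). In Loray's description [L, Introduction], they establish the convergence of an iterative reduction "after long and technical estimates".
3. Loray [L, Theorem 4] gave a geometric proof, valid for every non-radial linear part. He glues the field to a model at infinity, obtaining a complex surface that contains a rational curve of self-intersection zero. He then applies Savel'ev's theorem [Sa] that a neighbourhood of such a curve is a product. Huzak [H] extended this method to unfoldings.

The last two results give Gong's normal form once one checks that integrability forces $s=0$. Loray's is the shortest of these arguments, but it relies on Savel'ev's theorem for the analytic work.

### What is new

The theorems in this paper are known. The contribution is their proofs.

Section 2 proves Theorem 1 in full, over both fields, using only the arithmetic of power series and the inverse function theorem. It needs no Newton iteration, Cauchy estimates, shrinking domains or complex surfaces, and it uses no result from the papers above. It also gives an explicit polydisc of convergence for $\Phi^{-1}$ and $r$.

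The key observation is the following. Gong's equations for $\Phi$ contain the unknown series $r$ composed with another unknown. They also contain $y$-derivatives of the unknowns, multiplied by $g$. He remarks that convergence cannot be determined directly from these equations [G, §3]. In the equations for $\Psi=\Phi^{-1}$, only the *given* series $f,g$ are composed with unknowns, and the $y$-derivatives are multiplied by $s$. Integrability makes $s$ vanish, so both obstacles disappear.

Section 3, which is not needed for Theorem 1, proves the Stróżyna–Żołądek theorem by the same argument.

The method of majorants is Cauchy's, and writing a conjugacy as a map from the model to the given system is classical in linearization theory. Step 1 below is Takens' formal reduction with Gong's normalization. Step 2 is a shorter proof of one implication of [G, Proposition 2.1]. Step 3 replaces Sections 3 and 4 of [G].

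## 2. Proof of Theorem 1

### Step 1. The formal solution

We seek a normalized $\Psi$ and a field $w$ of the form (2) with $D\Psi\cdot w=v\circ\Psi$. Written out, this is

$$
\begin{aligned}
r+yU_x&=V+f\circ\Psi-rU_x-sU_y,\\
s+yV_x&=g\circ\Psi-rV_x-sV_y.
\end{aligned}\tag{3}
$$

Every homogeneous polynomial of degree $n$ is uniquely of the form $\lambda x^n+yP_x$, with $\lambda\in\mathbb K$ and $P$ homogeneous of degree $n$ and divisible by $x$.

All of $f,g,r,s,U,V$ have order at least $2$. Hence the degree-$n$ parts of the right sides of (3), apart from the single term $V$, involve only terms of $r,s,U,V$ of degree less than $n$. For $n=2,3,\dots$ in turn, the second equation therefore determines the degree-$n$ parts of $s,V$, and the first then determines those of $r,U$. So (3) has exactly one formal solution.

### Step 2. Integrability gives $s=0$

Let $H$ be a non-singular formal integral of $v$, and put $K=H\circ\Psi$. Then $dK(0)\neq0$ and

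$$(y+r)K_x+sK_y=(vH)\circ\Psi=0.$$

The linear terms give $K_x(0)=0$, so $K_y(0)\ne0$. Substituting $y=-r(x)$ gives $s(x)\,K_y(x,-r(x))=0$, and hence $s=0$. Thus (3) becomes

$$r+yU_x=V+f\circ\Psi-rU_x,\qquad yV_x=g\circ\Psi-rV_x.\tag{4}$$

### Step 3. Convergence

For $p=\sum p_{ij}x^iy^j$, put

$$\hat p(t)=\sum|p_{ij}|\,t^{i+j}.$$

Write $\prec$ for coefficientwise inequality of formal series in $t$. The triangle inequality gives $\widehat{p+q}\prec\hat p+\hat q$ and $\widehat{pq}\prec\hat p\,\hat q$. Define

$$a=\widehat{r+yU_x},\qquad b=\widehat{yV_x},\qquad m=a+b.$$

Since $r(x)$ and $yU_x$ have no monomial in common, $a=\hat r+t\,\widehat{U_x}$. Also $b=t\,\widehat{V_x}$. Since $U,V$ are divisible by $x$, we have $\hat U\prec t\,\widehat{U_x}$ and $\hat V\prec t\,\widehat{V_x}=b$. Therefore

$$\hat r,\ \hat U,\ \hat V\prec m,\qquad \widehat{U_x},\ \widehat{V_x}\prec m/t.\tag{5}$$

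In particular,

$$\widehat{f\circ\Psi}\prec\sum|f_{ij}|(t+m)^{i+j}=\hat f(t+m),$$

and likewise for $g$. So (4) gives

$$a\prec b+\hat f(t+m)+m^2/t,\qquad b\prec\hat g(t+m)+m^2/t.$$

Let $G=\hat f+2\hat g$, a convergent series of order at least $2$. Adding twice the second inequality to the first and cancelling $b$, we obtain, with $c=3$,

$$m\prec G(t+m)+c\,m^2/t.\tag{6}$$

Let $m_n$ be the sum of the terms of $m$ of degree at most $n$, so that $m_1=0$. Both $G$ and $m$ have order at least $2$. Hence the terms of degree at most $n+1$ on the right of (6) depend only on $m_n$, and

$$m_{n+1}\prec G(t+m_n)+c\,m_n^2/t.$$

Choose $\tau>0$ so small that $G(2\tau)\le\tau/(4c)$. If $m_n(\tau)\le\tau/(2c)$, then

$$m_{n+1}(\tau)\le G(2\tau)+\frac{\tau}{4c}\le\frac{\tau}{2c}.$$

By induction, $m(\tau)\le\tau/(2c)$. By (5), the series $r,U,V$ converge absolutely for $|x|,|y|\le\tau$.

By the inverse function theorem, $\Phi=\Psi^{-1}$ is convergent. It is normalized, and it carries $v$ to $(y+r(x))\partial_x$. Its uniqueness follows from Step 1. ∎

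Explicitly, whenever $\hat f(2\tau)+2\hat g(2\tau)\le\tau/12$, the series $r,U,V$ converge on the polydisc $|x|,|y|\le\tau$ and are bounded there by $\tau/6$.

We also recover Gong's linearization criterion.

**Corollary 2** ([G]). *If $v$ is formally conjugate to $y\partial_x$, then it is analytically conjugate to $y\partial_x$.*

*Proof.* The field $y\partial_x$ has the integral $y$, so Theorem 1 applies to $v$. The resulting field $w=(y+r)\partial_x$ is formally linearizable. Thus there are formal coordinates $X,Y$, vanishing at $0$, with $wX=Y$ and $wY=0$.

The second equation gives $Y_x=0$. Hence $Y(x,0)=0$, and $X_x(0)\ne0$ because $(X,Y)$ is invertible. Setting $y=0$ in the first equation gives $r(x)X_x(x,0)=0$, so $r=0$. ∎

## 3. The same proof without integrability

**Theorem 3** (the Stróżyna–Żołądek theorem [SZ], in normalized form). *For every field (1), the formal solution $r,s,U,V$ of (3) converges. In particular, $v$ is analytically conjugate to a field (2).*

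When $s\neq0$ we must also bound $U_y$ and $V_y$ in terms of $yU_x$ and $yV_x$. A weighted majorant does this. For a series $p$ without constant term, put

$$\tilde p(t)=\sum_{i+j\ge1}|p_{ij}|\,\frac{i!}{(i+j)^i}\,t^{i+j}.$$

Clearly $\widetilde{p+q}\prec\tilde p+\tilde q$ and $\tilde x=\tilde y=t$.

**Lemma 4.** *Let $p,q$ have no constant term. Let $P$ have order at least $2$ and be divisible by $x$. Then:*

1. $\hat p(t)\prec\tilde p(et)$;
2. $\widetilde{pq}\prec\tilde p\,\tilde q$;
3. $\tilde P\prec\widetilde{yP_x}$, *and* $\ t\,\widetilde{P_y}\prec t\,\widetilde{P_x}\prec e\,\widetilde{yP_x}$.

*Proof.* Part 1 is the inequality $n^i/i!\le e^n$.

For part 2, it suffices to treat two monomials, of total degrees $n,l$ and of degrees $i,k$ in $x$. We need

$$\frac{(i+k)!}{(n+l)^{i+k}}\le\frac{i!}{n^i}\cdot\frac{k!}{l^k}.$$

This says $\binom{i+k}{i}n^il^k\le(n+l)^{i+k}$, which follows from the binomial theorem.

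For part 3, each of the operators $\partial_x$, $\partial_y$, $y\partial_x$ sends distinct monomials to multiples of distinct monomials, or to zero. So we may take $P=x^iy^j$ with $i\ge1$ and $n=i+j\ge2$. Then

$$\tilde P=\frac{i!\,t^n}{n^i},\qquad
\widetilde{yP_x}=\frac{i!\,t^n}{n^{i-1}},\qquad
t\,\widetilde{P_x}=\frac{i!\,t^n}{(n-1)^{i-1}},\qquad
t\,\widetilde{P_y}=\frac{j\,i!\,t^n}{(n-1)^{i}}.$$

The claims follow from $j\le n-1$ and $\left(1+\frac1{n-1}\right)^{i-1}\le\left(1+\frac1{n-1}\right)^{n-1}\le e$. ∎

*Proof of Theorem 3.* Put

$$a=\widetilde{r+yU_x}=\tilde r+\widetilde{yU_x},\qquad
b=\widetilde{s+yV_x}=\tilde s+\widetilde{yV_x},\qquad m=a+b.$$

By part 3 of the lemma, $\tilde V\prec b$ and

$$\tilde r,\ \tilde s,\ \tilde U,\ \tilde V\prec m,\qquad
\widetilde{U_x},\ \widetilde{U_y},\ \widetilde{V_x},\ \widetilde{V_y}\prec e\,m/t.$$

By part 2, $\widetilde{f\circ\Psi}\prec\hat f(t+m)$, and likewise for $g$. Hence (3) gives

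$$a\prec b+\hat f(t+m)+2e\,m^2/t,\qquad b\prec\hat g(t+m)+2e\,m^2/t.$$

So (6) holds with $c=6e$. The induction following (6) is valid for every $c\ge1$, and shows that $m$ converges. By part 1 of the lemma, $r,s,U,V$ converge. ∎

With these weights, $y\partial_x$ multiplies the size of every degree-$n$ monomial divisible by $x$ by exactly $n$. This compensates for the derivative on the right side of (3). A gain of this kind is what Stolovitch [St] calls "big denominators".

## References

Statement and section numbers in [G] and [L] refer to the arXiv versions.

[G] X. Gong, *Integrable analytic vector fields with a nilpotent linear part*, Ann. Inst. Fourier (Grenoble) **45** (1995), 1449–1470. arXiv:math/9506203.

[H] R. Huzak, *Normal forms of Liénard type for analytic unfoldings of nilpotent singularities*, Proc. Amer. Math. Soc. **145** (2017), 4325–4336.

[L] F. Loray, *A preparation theorem for codimension-one foliations*, Ann. of Math. (2) **163** (2006), 709–722. arXiv:math/0402411.

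[Sa] V. I. Savel'ev, *Zero-type imbedding of a sphere into complex surfaces*, Vestnik Moskov. Univ. Ser. I Mat. Mekh. (1982), no. 4, 28–32.

[St] L. Stolovitch, *Big denominators and analytic normal forms*, with an appendix by M. Zhitomirskii, J. Reine Angew. Math. **710** (2016), 205–249. arXiv:1401.1611.

[SZ] E. Stróżyna and H. Żołądek, *The analytic and formal normal form for the nilpotent singularity*, J. Differential Equations **179** (2002), 479–537.

[T] F. Takens, *Singularities of vector fields*, Publ. Math. IHÉS **43** (1974), 47–100.
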